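\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[left=3cm, top=3.5cm, bottom=3.5cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}_{m,n}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tpi}{2\pi\mathrm{i}}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\allowdisplaybreaks[1]

\begin{document}

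\title[Frobenius manifolds of the Whitham hierarchy]
{A Short Construction of the Frobenius Manifolds Underlying the Universal Whitham Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ma, Wu and Zuo attached infinite-dimensional Frobenius manifolds to the universal Whitham hierarchy with one movable pole. We give short proofs of their two main theorems. A point of the manifold is written as the Cauchy transform of a function on three circles, and the potential becomes a continuous version of the logarithmic WDVV solution of type $A$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Frobenius manifolds are Dubrovin's geometric form of the WDVV equations \cite{Du}. A Frobenius manifold of charge $d$ carries a nondegenerate symmetric bilinear form $\la\,,\,\ra$ and a commutative associative product $\circ$ with unity $e$ on its tangent spaces, subject to three axioms.
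\begin{itemize}
\item[(FM1)] The metric $\la\,,\,\ra$ is flat, and $\nabla e=0$ for its Levi-Civita connection.
\item[(FM2)] The tensors $c(u,v,r)=\la u\circ v,r\ra$ and $\nabla c$ are totally symmetric.
\item[(FM3)] There is an Euler vector field $E$ with $\nabla\nabla E=0$, $\Lie_E(\circ)=\circ$ and $\Lie_E\la\,,\,\ra=(2-d)\la\,,\,\ra$.
\end{itemize}
A potential is a function whose third derivatives in flat coordinates are the components of $c$. The metric and the intersection form $c(E,\cdot,\cdot)$, both regarded as forms on covectors, make up a flat pencil. This pencil induces a bihamiltonian structure on the loop space.

Infinite-dimensional examples on spaces of pairs of meromorphic functions go back to Carlet, Dubrovin and Mertens \cite{CDM}; see also \cite{WX,WZuo}. Ma, Wu and Zuo \cite{MWZ} found the examples $\M$ that belong to Krichever's universal Whitham hierarchy \cite{Kr} with one movable pole. Their proof starts from a product of covectors and inverts the metric. It then computes ten families of components of $c$, obtains three auxiliary functions from compatibility conditions, and matches the third derivatives of the potential family by family. Their later extension to several poles \cite{MWZ2} also passes from a product of covectors to the $3$-tensor and then to the potential.

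Our proof has a different starting point. For constant weights $\mu_i$, the function
\begin{equation}\label{An}
\sum_{i<j}\mu_i\mu_j\,(z_i-z_j)^2\log(z_i-z_j)
\end{equation}
satisfies the associativity equations for the metric $\sum\mu_i\,dz_i^2$. Solutions of this type are due to Marshakov, Mironov and Morozov \cite{MMM} for equal weights, and to Veselov and Chalykh \cite{Ve,CV} for unequal ones. Such sums also occur in the water-bag potentials of Ferguson and Strachan \cite{FS}. We show that the whole potential of $\M$ has the form \eqref{An}, with the sums replaced by integrals over three circles. The metric is then visibly constant, associativity is a three-term identity, and the potential is checked by differentiating $x^2\log x$ three times. No component of $c$ has to be computed, and no result on finite-dimensional Hurwitz spaces is needed.

Several other ingredients are borrowed. Flat coordinates are read off from inverse functions, as in \cite{Du,CDM,MWZ}. Raimondo \cite{Ra} built a Frobenius manifold for the dispersionless KP equation from the representation of the Lax function as the Hilbert transform of a density on the real line, and found its potential to be a logarithmic energy. This is the closest precedent for our use of the Cauchy transform. Cauchy kernels also appear in the generating covectors of \cite{CDM,MWZ} and in Ma's treatment of Hurwitz spaces \cite{Ma}. An algebraic approach through the Rota--Baxter identity is given in \cite{Sz}. The step added here is to replace the two poles by two further circles, so that a single integral formula covers all the variables.

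\subsection{Main results}

Fix positive integers $m,n$, a circle $\Gamma$, and an open neighborhood $U$ of $0$ inside $\Gamma$. All circles are oriented counterclockwise. A function $g$ holomorphic near a circle splits as $g_++g_-$, where $g_+$ is holomorphic inside, and $g_-$ is holomorphic outside and vanishes at $\infty$.

Let $\M$ be the set of pairs $A=(a,\hat a)$ with the following properties:
\begin{itemize}
\item $a$ is holomorphic on and outside $\Gamma$, and $a=z^m+O(z^{m-2})$ at $\infty$;
\item $\hat a$ is holomorphic on and inside $\Gamma$, except for a pole of order exactly $n$ at some $\vp\in U$;
\item $a-\hat a$ has no critical point on $\Gamma$, and maps $\Gamma$ bijectively onto a simple curve $\Sigma$ with winding number $1$ about $0$.
\end{itemize}
Put
\[
\zeta=a-\hat a,\quad \ell=a_++\hat a_-,\qquad\text{so that}\qquad a=\ell+\zeta_-,\quad \hat a=\ell-\zeta_+ .
\]
The germ $\zeta$ and the rational function $\ell$ can be varied independently. Derivatives on $\M$ are taken along holomorphic families with finitely many parameters.

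We also regard $A$ as one function, equal to $a$ outside $\Gamma$ and to $\hat a$ inside. Each value $A(p)$ is then a function on $\M$. The metric and the product of \cite{MWZ} are defined on the differentials of these functions by
\begin{equation}\label{gen}
\begin{aligned}
\la dA(p),dA(q)\ra^*&=\frac{A'(p)-A'(q)}{p-q},\\
dA(p)\star dA(q)&=\frac{A'(p)\,dA(q)-A'(q)\,dA(p)}{p-q}.
\end{aligned}
\end{equation}
They extend to all covectors by contour integration in $p$ and $q$; see Section~\ref{sec-cot}.

Choose locally a branch of $\ell^{1/n}$ at $\vp$, and take $\ell^{1/m}\sim z$ at $\infty$. Define $\mathbf t=\{t_i\}_{i\in\Z}$, $\mathbf h=\{h_j\}_{j=1}^{m-1}$ and $\hat{\mathbf h}=\{\hat h_k\}_{k=0}^n$ by
\begin{equation}\label{flat}
\begin{gathered}
t_i=\frac1{\tpi}\oint_\Gamma\frac{\zeta^{-i}}{i}\,dz\quad(i\neq0),\qquad
t_0=\frac1{\tpi}\oint_\Gamma\log\frac z\zeta\,dz,\\
h_j=-\frac1j\res_{z=\infty}\ell^{j/m}dz,\qquad
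\hat h_0=\vp,\qquad
\hat h_k=\frac1k\res_{z=\vp}\ell^{k/n}dz\quad(k\ge1).
\end{gathered}
\end{equation}
Finally, let
\[
B(\alpha,\beta)=\frac1{(\tpi)^2}\oint_{z_2\in\Gamma}\oint_{z_1\in\Gamma'}
\alpha(z_1)\beta(z_2)\log\frac{z_1-z_2}{z_1}\,dz_1\,dz_2 ,
\]
where $\Gamma'$ is a circle just outside $\Gamma$ and the logarithm vanishes at $z_2=0$. We prove the following two theorems of \cite{MWZ}.

\begin{Mthm}\label{main1}
The formulae \eqref{gen} make $\M$ a Frobenius manifold of charge $d=1-\frac2m$, with flat coordinates \eqref{flat}.
\begin{itemize}
\item[(i)] Its unity is $e=\frac{\p}{\p t_0}+\frac{\p}{\p\hat h_0}$ for $m=1$, and $e=\frac1m\frac{\p}{\p h_{m-1}}$ for $m\ge2$.
\item[(ii)] Locally there are functions $V_1(\mathbf t)$, $V_2(\mathbf h)$, $G(\mathbf h,\hat{\mathbf h})$ with
\begin{align}
\frac{\p^2V_1}{\p t_{i_1}\p t_{i_2}}&=\frac1{\tpi}\oint_\Gamma\frac{\zeta^{i_1+i_2}\zeta'}{z}\,dz,\label{V1}\\
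\frac{\p^2V_2}{\p h_{j_1}\p h_{j_2}}&=-\res_{z=\infty}\frac{\ell^{-(j_1+j_2)/m}\,\ell'}{z}\,dz,\label{V2}\\
\p_u\p_v\p_rG&=-\Big(\res_{z=\infty}+\res_{z=\vp}\Big)\frac{\p_u\ell\,\p_v\ell\,\p_r\ell}{\ell'}\,dz,\label{G}
\end{align}
where $u,v,r$ run over the coordinate vector fields of $\mathbf h\cup\hat{\mathbf h}$. Up to quadratic terms the potential is
\begin{equation}\label{pot}
\cF=\tfrac12B(\zeta,\zeta)+B(\zeta,\ell)-B(\ell,\zeta)
+\big(\tfrac12t_{-1}-n\hat h_n\big)V_1-t_{-1}V_2+G .
\end{equation}
\item[(iii)] Its Euler vector field is
\begin{equation}\label{E}
E=\sum_{i\in\Z}\Big(\frac1m-i\Big)t_i\frac{\p}{\p t_i}
+\sum_{j=1}^{m-1}\frac{j+1}mh_j\frac{\p}{\p h_j}
+\sum_{k=0}^n\Big(\frac1m+\frac kn\Big)\hat h_k\frac{\p}{\p\hat h_k}.
\end{equation}
\end{itemize}
\end{Mthm}

\begin{Mthm}\label{main2}
The two Hamiltonian operators induced by the flat pencil of $\M$ are the operators $\cP_1$ and $\cP_2$ of the universal Whitham hierarchy, recalled in \eqref{P1}--\eqref{P2}.
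\end{Mthm}

\begin{rem}
In \cite{MWZ} it is also assumed that $\ell'$ and $a'\hat a-a\hat a'$ have no zeros on $\Gamma$, and that $\hat a$ extends up to a fixed circle $\Gamma'$. We need none of this, so our space contains theirs. As in \cite{MWZ2}, we work with germs along $\Gamma$. This ensures that $\p\zeta/\p t_i=-\zeta^i\zeta'$ gives a tangent vector even if $\zeta$ has zeros off $\Gamma$.
\end{rem}

\subsection{Organization}
Section~2 constructs the Frobenius structure and proves Main Theorem~\ref{main1}. Section~3 computes its Hamiltonian operators and proves Main Theorem~\ref{main2}. Section~4 records some by-products.

\section{The Frobenius manifold structure on $\M$}

We define a metric and a product directly on tangent vectors, and check afterwards that they satisfy \eqref{gen}.

\subsection{Three circles and the tangent space}

Let $\gamma_1$ be a small circle about $\vp$, let $\gamma_2=\Gamma$, and let $\gamma_3$ be a large circle. A function near $\gamma=\gamma_1\cup\gamma_2\cup\gamma_3$ is a triple $g=(g_1,g_2,g_3)$. Define a local coordinate $w$ and a function $f$ near $\gamma$ by
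\begin{equation}\label{wf}
\begin{aligned}
&\text{near }\gamma_1:&\quad &z=\hat h_0+\hat h_1w+\dots+\hat h_nw^n,&\quad f&=w^{-n};\\
&\text{near }\gamma_2:& &\zeta(z)=w,& f&=w;\\
&\text{near }\gamma_3:& &z=w-h_1w^{-1}-\dots-h_{m-1}w^{1-m},& f&=-w^{m}.
\end{aligned}
\end{equation}
Here $\hat h_1\ne0$, because $\hat h_1^n$ is the leading coefficient of $\ell$ at $\vp$. In the first and third lines, $w$ is the local solution with $w(\vp)=0$ and $w(\infty)=\infty$ respectively. We choose $\gamma_1$ and $\gamma_3$ so that $w$ is univalent near the closed discs which they bound about $\vp$ and $\infty$. Along each of the three circles, $w$ winds once about $0$.

For $p\notin\Gamma$ between $\gamma_1$ and $\gamma_3$, put
\[
K_p(z)=\frac1{p-z},\qquad \cC g(p)=\frac1{\tpi}\oint_\gamma K_p\,g\,dz .
\]
Integration by parts gives $(\cC g)'=\cC(g')$.

\begin{lem}\label{lem-chart}
The inverse function $z(w)$ of $\zeta$, together with $\mathbf h$ and $\hat{\mathbf h}$, is a local chart on $\M$. The $t_i$ are linear functionals of this inverse function, and they determine it. Moreover,
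\begin{equation}\label{asym}
\ell=f_1+O(1)\ \text{ at }\vp,\qquad \ell=-f_3+O(z^{-1})\ \text{ at }\infty,
\end{equation}
and
\begin{equation}\label{ACf}
A=\cC f .
\end{equation}
\end{lem}

\begin{proof}
Let $\chi=\ell^{-1/n}$ near $\vp$, and $\chi=\ell^{1/m}=z+O(z^{-1})$ near $\infty$. After integration by parts, the definitions of $\hat h_k$ and $h_j$ read
\begin{equation}\label{chi}
z=\sum_{k=0}^n\hat h_k\chi^k+O(\chi^{n+1}),\qquad
z=\chi-\sum_{j=1}^{m-1}h_j\chi^{-j}+O(\chi^{-m}).
\end{equation}
By \eqref{wf}, these mean that $\chi/w=1+O(w^n)$ at $\vp$ and $\chi/w=1+O(w^{-m-1})$ at $\infty$. Up to the choice of the branch, this is equivalent to \eqref{asym}. For any $(\mathbf h,\hat{\mathbf h})$ with $\hat h_1\neq0$, the conditions \eqref{asym} have exactly one solution holomorphic in $\C\setminus\{\vp\}$, namely $\ell=(f_1)_--(f_3)_+$. It has the form $z^m+O(z^{m-2})$, with a pole of order $n$ at $\vp$. So $(\mathbf h,\hat{\mathbf h})$ are local coordinates for $\ell$.

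The same formula for $\ell$ shows that $\gamma_1$ and $\gamma_3$ together contribute $\ell$ to $\cC f$. The circle $\Gamma$ contributes $\zeta_-$ outside and $-\zeta_+$ inside. This gives \eqref{ACf}.

Finally, integration by parts gives $t_i=\frac1{\tpi}\oint_\Sigma z(w)w^{-i-1}dw$ for all $i\in\Z$. These moments determine any function holomorphic near $\Sigma$. Indeed, if they all vanish, then the Cauchy integral of the function vanishes near $0$ and near $\infty$, hence on both sides of $\Sigma$. The function is the jump of this integral, so it is zero.
\end{proof}

Thus a point of $\M$ is described by the function $z(w)$ on the three curves $w(\gamma_\nu)$. By Cauchy's theorem, these curves can be kept fixed in the integrals below when the point moves slightly. The proof rests on two facts: \emph{$z(w)$ is an affine function of the coordinates, and the form}
\begin{equation}\label{mu}
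d\mu=-\frac{df}{\tpi}=\big(nw^{-n-1},\,-1,\,mw^{m-1}\big)\frac{dw}{\tpi}
\end{equation}
\emph{does not depend on them.} Integrals against $d\mu$ are over $\gamma$ unless another contour is shown.

We identify a tangent vector with its \emph{velocity} $u$, which is the derivative of $z$ along it at fixed $w$. For instance,
\begin{equation}\label{vel}
\frac{\p}{\p\hat h_k}=(w^k,0,0),\qquad
\frac{\p}{\p t_i}=(0,w^i,0),\qquad
\frac{\p}{\p h_j}=(0,0,-w^{-j}).
\end{equation}
A vector field is called constant if its velocity is a fixed function of $w$. The symbol $\p_u$ denotes the derivative along $u$; on functions of $z$ it acts at fixed $z$. Since $f$ is a fixed function of $w$, the chain rule gives
\begin{equation}\label{chain}
\p_uf=-uf',\qquad\text{that is,}\qquad u\,d\mu=\p_uf\,\frac{dz}{\tpi}.
\end{equation}

It is convenient not to truncate velocities. Let $\cV$ be the space of functions $u$ holomorphic near $\gamma$ such that $u_1$ is holomorphic inside $\gamma_1$, and $u_3$ is holomorphic outside $\gamma_3$ and vanishes at $\infty$. Let
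\[
\cN=\{u\in\cV:\ u_1=O(w^{n+1}),\ u_2=0,\ u_3=O(w^{-m})\}.
\]
The velocities form a complement to $\cN$, so $T_A\M=\cV/\cN$. For $u\in\cV$, we write $\p_u$ for the derivative along the class of $u$.

\subsection{The flat metric}

For $u,v\in\cV$ define
\begin{equation}\label{metric}
\la u,v\ra=\int uv\,d\mu .
\end{equation}

\begin{prop}\label{prop-metric}
The form \eqref{metric} has kernel $\cN$. It defines a flat metric on $\M$, with flat coordinates \eqref{flat}, and
\begin{equation}\label{metric2}
\la u,v\ra=-\frac1{\tpi}\oint_\Gamma\frac{\p_u\zeta\,\p_v\zeta}{\zeta'}\,dz
-\Big(\res_{z=\infty}+\res_{z=\vp}\Big)\frac{\p_u\ell\,\p_v\ell}{\ell'}\,dz .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{mu}, $\cN$ is orthogonal to $\cV$, and the only nonzero pairings of the vectors \eqref{vel} are
\[
\Big\la\frac{\p}{\p\hat h_k},\frac{\p}{\p\hat h_{n-k}}\Big\ra=n,\qquad
\Big\la\frac{\p}{\p t_i},\frac{\p}{\p t_{-1-i}}\Big\ra=-1,\qquad
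\Big\la\frac{\p}{\p h_j},\frac{\p}{\p h_{m-j}}\Big\ra=m .
\]
A velocity orthogonal to all these vectors has $u_1=u_3=0$, and all moments of $u_2$ vanish, so it is zero. Hence the kernel is $\cN$. The metric is constant in our chart because $d\mu$ is.

For velocities, \eqref{chain} gives $\la u,v\ra=-\frac1{\tpi}\oint_\gamma\p_uf\,\p_vf\,dz/f'$. At $\vp$, the functions $\p_u\ell$ and $\p_v\ell$ have poles of order at most $n+1$, and $\ell'$ has a pole of order exactly $n+1$. At $\infty$ they are $O(z^{m-2})$, and $\ell'\sim mz^{m-1}$. So by \eqref{asym}, replacing $f_1$ by $\ell$ and $f_3$ by $-\ell$ changes the integrand by $O(1)$ at $\vp$ and by $O(z^{-2})$ at $\infty$. This proves \eqref{metric2}.
\end{proof}

\subsection{The Frobenius algebra and the symmetric 3-tensor}

For $u,v\in\cV$ define
\begin{equation}\label{prod}
(u\circ v)(y)=\int\frac{\big(u(z)-u(y)\big)\big(v(z)-v(y)\big)}{z-y}\,d\mu(z).
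\end{equation}
The singularity at $z=y$ is removable, so $u\circ v$ is holomorphic wherever $u$ and $v$ are. Since $u(y)$ and $v(y)$ vanish at $\infty$,
\begin{equation}\label{infty}
(u\circ v)(y)=-\la u,v\ra\,y^{-1}+O(y^{-2}),\qquad y\to\infty .
\end{equation}
In particular, $u\circ v\in\cV$. For points $z_0,z_1,z_2$ of $\gamma$ we abbreviate $z_{ij}=z_i-z_j$, $u_{ij}=u(z_i)-u(z_j)$ and $d\mu_i=d\mu(z_i)$.

\begin{prop}\label{prop-alg}
The product \eqref{prod} descends to $T_A\M$. There it is commutative and associative, and its unity is the vector $e$ of Main Theorem~\ref{main1}. The tensor $c$ is the symmetric tensor
\begin{equation}\label{c}
c(u,v,r)=\int(u\circ v)\,r\,d\mu=-\frac12\iint\frac{u_{10}\,v_{10}\,r_{10}}{z_{10}}\,d\mu_0\,d\mu_1 .
\end{equation}
\end{prop}

\begin{proof}
Commutativity is clear. The kernel $u_{10}v_{10}/z_{10}$ changes sign when $z_0$ and $z_1$ are exchanged. So in its double integral against $r(z_0)$ we may replace $r(z_0)$ by $-\frac12r_{10}$. This proves \eqref{c}, for every $r$ holomorphic near $\gamma$. If $u\in\cN$, then $\la u\circ v,r\ra=\la u,v\circ r\ra=0$ for all $v,r\in\cV$. Hence $u\circ v\in\cN$, and the product descends to $\cV/\cN$.

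For associativity, let $\Delta(u,v)=u_{10}v_{20}-u_{20}v_{10}$. This is the determinant with rows $(1,u(z_i),v(z_i))$, so it is alternating in $z_0,z_1,z_2$. By \eqref{prod},
\begin{align*}
\la u\circ v,r\circ s\ra-\la u\circ r,v\circ s\ra
&=\iiint\frac{u_{10}\,s_{20}\,\Delta(v,r)}{z_{10}\,z_{20}}\,d\mu_0\,d\mu_1\,d\mu_2\\
&=\frac12\iiint\frac{\Delta(u,s)\,\Delta(v,r)}{z_{10}\,z_{20}}\,d\mu_0\,d\mu_1\,d\mu_2 ,
\end{align*}
where the second line is the average over the exchange of $z_1$ and $z_2$. The last integrand is bounded, and its numerator is symmetric in the three points. Its average over cyclic permutations is zero, because
\[
\frac1{z_{10}z_{20}}+\frac1{z_{21}z_{01}}+\frac1{z_{02}z_{12}}=0 .
\]
By the symmetry of $c$ we get $\la(u\circ v)\circ r,s\ra=\la(u\circ r)\circ v,s\ra$ for all $s$. For a commutative product this is associativity.

For the unity, let $\epsilon=(0,0,-w^{1-m}/m)$. On $\gamma_3$ we have $\epsilon\,d\mu=-dw/(\tpi)$, so \eqref{infty} gives
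\[
\int(u\circ v)\,\epsilon\,d\mu=\la u,v\ra .
\]
By \eqref{c}, this remains true if a constant is added to $\epsilon$. By \eqref{vel}, $e=\epsilon$ for $m\ge2$, and $e=(1,1,0)=\epsilon+1$ for $m=1$. Hence $\la e\circ u,v\ra=c(u,v,e)=\la u,v\ra$ for all $u,v$.
\end{proof}

\subsection{The cotangent space}\label{sec-cot}

\begin{lem}\label{lem-K}
The function $K_p\in\cV$ is dual to $dA(p)$ under the metric. For $u,v\in\cV$,
\begin{equation}\label{key}
\p_{u\circ v}A(p)=\int K_p\,\big(\p_uA(p)+A'(p)\,u\big)\,v\,d\mu .
\end{equation}
The metric and the product, transferred to covectors, satisfy \eqref{gen}.
\end{lem}

\begin{proof}
Differentiating \eqref{ACf} and using \eqref{chain}, we get
\[
\la K_p,u\ra=\p_uA(p),\qquad \int K_p\,d\mu=-A'(p).
\]
Since $K_p(z)-K_p(y)=(z-y)K_p(z)K_p(y)$, the definition \eqref{prod} now gives
\[
K_p\circ u=\big(\p_uA(p)+A'(p)\,u\big)K_p .
\]
Pairing this with $v$ proves \eqref{key}. With the identity
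\begin{equation}\label{pf}
K_pK_q=\frac{K_q-K_p}{p-q},
\end{equation}
the same formulae yield $\la K_p,K_q\ra=\frac{A'(p)-A'(q)}{p-q}$, and then
\[
K_p\circ K_q=\la K_p,K_q\ra K_p+A'(p)K_pK_q=\frac{A'(p)K_q-A'(q)K_p}{p-q}.\qedhere
\]
\end{proof}

A general covector is given by a pair $\Omega=(\om,\hat\om)$ of functions holomorphic near $\Gamma$. Its value on $u$ is $\frac1{\tpi}\oint_\Gamma(\om\,\p_ua+\hat\om\,\p_u\hat a)\,dz$. Let $\delta$ consist of two circles close to $\Gamma$, one on each side. We regard a pair as a function on $\delta$, with its first component on the outer circle. The covector $\Omega$ is then the integral over $\delta$ of the covectors $dA(p)$ with weight $\Omega(p)\,dp/(\tpi)$. So its dual vector is
\begin{equation}\label{dual}
v=\frac1{\tpi}\oint_\delta\Omega(p)K_p\,dp
=\big((\om+\hat\om)_+,\ \om_+-\hat\om_-,\ -(\om+\hat\om)_-\big).
\end{equation}
Every class in $\cV/\cN$ arises in this way. Indeed, choose a representative $v$ with $v_1$ polynomial in $z$ and $v_3$ polynomial in $1/z$, and take $\Omega=(v_2-v_3,\,v_1-v_2)$. Thus \eqref{gen} determines the metric and the product, and the structure defined above is that of \cite{MWZ}.

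\subsection{The potential function}

Let $\gamma_\nu'$ be a circle just outside $\gamma_\nu$. For $y$ on or inside $\gamma_\nu$, the function $(z-y)/w(z)$ has winding number $0$ as $z$ runs over $\gamma'_\nu$. It therefore has a single-valued logarithm, holomorphic in $z$ and $y$. For $\nu\ge\kappa$ put
\[
F_{\nu\kappa}=-\frac12\int_{y\in\gamma_\kappa}\int_{z\in\gamma_\nu'}
(z-y)^2\Big(\log\frac{z-y}{w(z)}-\frac32\Big)\,d\mu(z)\,d\mu(y).
\]
The continuous version of \eqref{An} is
\begin{equation}\label{F}
F=\tfrac12(F_{11}+F_{22}+F_{33})+F_{21}+F_{31}+F_{32}.
\end{equation}

\begin{prop}\label{prop-F}
For constant vector fields $u,v,r$ one has $\p_u\p_v\p_rF=c(u,v,r)$.
\end{prop}

\begin{proof}
Use $w$ as the integration variable in both integrals. Only $z-y$ then depends on the point of $\M$. It does so affinely, with derivative $u(z)-u(y)$ along $u$. Since $(x^2\log x)'''=2/x$,
\[
\p_u\p_v\p_rF_{\nu\kappa}=-\int_{z_0\in\gamma_\kappa}\int_{z_1\in\gamma'_\nu}\frac{u_{10}\,v_{10}\,r_{10}}{z_{10}}\,d\mu_1\,d\mu_0 .
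\]
The integrand is regular at $z_1=z_0$, so $\gamma_\nu'$ can be moved back to $\gamma_\nu$. It is also symmetric in $z_0$ and $z_1$, so the sum \eqref{F} gives \eqref{c}.
\end{proof}

It remains to bring $F$ to the form stated in the theorem.

\begin{prop}\label{prop-form}
The function $F$ equals the right side of \eqref{pot}, for certain functions $V_1(\mathbf t)$, $V_2(\mathbf h)$, $G(\mathbf h,\hat{\mathbf h})$ that satisfy \eqref{V1}--\eqref{G}.
\end{prop}

\begin{proof}
For $y$ on or inside $\gamma_\nu$ let
\[
\Lambda_\nu(y)=-\int_{\gamma_\nu'}(z-y)\Big(\log\frac{z-y}{w(z)}-1\Big)d\mu(z),
\]
and set
\begin{equation}\label{VVG}
V_1=\Lambda_2(0),\qquad V_2=-\Lambda_3(0),\qquad G=\tfrac12(F_{11}+F_{33})+F_{31}.
\end{equation}
These depend only on $\mathbf t$, on $\mathbf h$, and on $(\mathbf h,\hat{\mathbf h})$, respectively. Integration by parts, in $y$ and in $z$ respectively, gives
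\[
F_{\nu\kappa}=-\frac1{\tpi}\oint_{\gamma_\kappa}\Lambda_\nu f\,dy,\qquad
\Lambda_\nu'(y)=\frac1{\tpi}\oint_{\gamma'_\nu}f\,\Big(\frac{dz}{z-y}-\frac{dw}w\Big)=(f_\nu)_+(y).
\]
Here $\oint f\,dw/w=0$ by \eqref{wf}. Hence $\Lambda_2=V_1+\int_0^y\zeta_+$ and $\Lambda_3=-V_2-\int_0^y\ell_+$. On the other hand, the inner integral in $B(\alpha,\beta)$ vanishes at $z_2=0$ and has derivative $-\tpi\,\alpha_+(z_2)$, so
\[
B(\alpha,\beta)=-\frac1{\tpi}\oint_\Gamma\Big(\int_0^y\alpha_+\Big)\beta(y)\,dy .
\]
By \eqref{asym}, in $F_{21}$ we may replace $f_1$ by $\ell$, and then $\gamma_1$ by $\Gamma$. By \eqref{flat}, $\frac1{\tpi}\oint_\Gamma\zeta\,dz=-t_{-1}$ and $\frac1{\tpi}\oint_\Gamma\ell\,dz=n\hat h_n$. Therefore
\begin{gather*}
F_{22}=B(\zeta,\zeta)+t_{-1}V_1,\qquad F_{21}=B(\zeta,\ell)-n\hat h_nV_1,\\
F_{32}=-B(\ell,\zeta)-t_{-1}V_2,
\end{gather*}
and \eqref{F} becomes \eqref{pot}.

Next, differentiating as in Proposition~\ref{prop-F}, we find for constant $u,v$ and $\nu=2,3$ that
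\[
\p_u\p_v\Lambda_\nu(0)=-\int_{\gamma_\nu}\frac{uv}{z}\,d\mu .
\]
For $\nu=2$ this is \eqref{V1}. For $\nu=3$ it says that the left side of \eqref{V2} is $-\res_\infty w^{-j_1-j_2}\,d(w^m)/z$. The right side is the same expression with $\chi$ in place of $w$. By \eqref{chi}, the expansions of $1/z$ in $w$ and in $\chi$ have the same coefficients in all degrees above $-m-2$. So the residues agree.

Finally, erase the circle $\Gamma$. The proofs of \eqref{ACf}, \eqref{metric2}, \eqref{c}, \eqref{key} and Proposition~\ref{prop-F} apply unchanged to $\gamma_1\cup\gamma_3$, with $A$ replaced by $\ell$ and $F$ by $G$. For the metric and product of this two-circle system they give
\[
\p_u\p_v\p_rG=\la u\circ v,r\ra=-\Big(\res_{z=\infty}+\res_{z=\vp}\Big)\frac{\p_{u\circ v}\ell\;\p_r\ell}{\ell'}\,dz
\]
and
\[
\p_{u\circ v}\ell=\p_u\ell\,\p_v\ell+\ell'Q,\qquad Q(p)=\int_{\gamma_1\cup\gamma_3}K_p\,uv\,d\mu .
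\]
Shrinking $\gamma_1$ and enlarging $\gamma_3$ shows that $Q$ is holomorphic in $\C\setminus\{\vp\}$. So the two residues of $Q\,\p_r\ell\,dz$ cancel, and \eqref{G} follows.
\end{proof}

\subsection{The Euler vector field}

\begin{prop}\label{prop-E}
The vector field \eqref{E} satisfies {\rm(FM3)} with $d=1-\frac2m$. Moreover,
\begin{equation}\label{Evel}
\p_EA=A-\frac{zA'}m,\qquad E=\frac zm-\frac f{f'},\qquad \nabla_vE=\frac vm-\frac{fv'}{f'} .
\end{equation}
\end{prop}

\begin{proof}
Consider the local flow $A(z)\mapsto\rho^mA(z/\rho)$, where $\rho=\exp(\tau/m)$. By \eqref{flat}, it multiplies $t_i$, $h_j$, $\hat h_k$ by $\rho^{1-mi}$, $\rho^{1+j}$, $\rho^{1+mk/n}$. So its generator is $E$. By \eqref{wf}, it sends $f(z)$ to $\rho^mf(z/\rho)$. Together with \eqref{chain}, this gives the first two formulae in \eqref{Evel}. As a function of $w$, the velocity $E=z/m-f\,dz/df$ is linear in $z(w)$. This gives the third formula and $\nabla\nabla E=0$.

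The flow multiplies $z$ and all velocities by $\rho$, and $d\mu$ by $\rho^m$. It therefore multiplies \eqref{metric} by $\rho^{m+2}$ and \eqref{c} by $\rho^{2m+2}$. Thus $\Lie_E\la\,,\,\ra=(2-d)\la\,,\,\ra$ and $\Lie_Ec=(3-d)c$, whence $\Lie_E(\circ)=\circ$.
\end{proof}

\subsection{Proof of Main Theorem 1}

Propositions~\ref{prop-metric} and~\ref{prop-alg} give the flat coordinates, the Frobenius algebras and part (i). The unity is constant, so (FM1) holds. Section~\ref{sec-cot} identifies the metric and the product with \eqref{gen}. Propositions~\ref{prop-F} and~\ref{prop-form} give (FM2) and part (ii); another choice of solutions of \eqref{V1}--\eqref{G} changes \eqref{pot} only by quadratic terms. Proposition~\ref{prop-E} gives (FM3) and part (iii). \qed

\section{Proof of Main Theorem 2}

\subsection{The Hamiltonian operators of the Whitham hierarchy}

Let $A$ and a covector $\Omega$ depend smoothly on $x\in S^1$, and put $[\alpha,\beta]=\alpha'\beta_x-\beta'\alpha_x$. The universal Whitham hierarchy considered in \cite{MWZ} consists of the flows
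\[
\frac{\p A}{\p s_k}=\big[(a^{k/m})_+,A\big],\qquad
\frac{\p A}{\p\hat s_k}=-\big[(\hat a^{k/n})_-,A\big],\qquad k\ge1 .
\]
In these two equations the subscripts mean the polynomial part at $\infty$ and the principal part at $\vp$.

Products and brackets of pairs are taken componentwise. For a pair $\Theta=(\theta,\hat\theta)$ of functions holomorphic near $\Gamma$, let
\[
R\Theta=\big((\theta+\hat\theta)_-,\,-(\theta+\hat\theta)_+\big),\qquad
\tr\Theta=\frac1{\tpi}\oint_\Gamma(\theta+\hat\theta)\,dz .
\]
Wu and Zhou \cite{WZ} showed that the hierarchy is bihamiltonian for the compatible Poisson operators
\begin{align}
\cP_1\Omega&=R[\Omega,A]-[R\Omega,A],\label{P1}\\
\cP_2\Omega&=A\,R[\Omega,A]-[R(\Omega A),A]-\frac{A'}m\tr[\Omega,A].\label{P2}
\end{align}
The right sides are variations of $A$. Written in components, these are the operators of \cite[Proposition 3.1]{MWZ}. We use only their definition.

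\subsection{The Hamiltonian operators of $\M$}

Let $u$ be the tangent vector $\p_x$ of a loop in a Frobenius manifold. Let $v$ be the vector field along the loop that is dual to a given covector field. The operators induced by the flat pencil are \cite[Lectures 3 and 6]{Du}
\begin{equation}\label{pencil}
P_1v=\nabla_xv,\qquad P_2v=E\circ\nabla_xv+u\circ Dv,\qquad Dv:=\frac{3-d}2\,v-\nabla_vE .
\end{equation}
The term $u\circ Dv$ is the contravariant Levi-Civita connection of the intersection form. This does not depend on the dimension. Indeed, metric compatibility and absence of torsion read, for constant $u,v,r$,
\[
\p_u\,c(E,v,r)=c(u,Dv,r)+c(u,v,Dr),\qquad c(E\circ u,r,Dv)=c(E\circ r,u,Dv).
\]
The first follows from $\Lie_Ec=(3-d)c$ and the symmetry of $\nabla c$, and the second from associativity.

We compute \eqref{pencil} on $\M$ in terms of $f$, and then pass to $A$. Like $A$, every Cauchy transform $\cC g$ is regarded as a pair, by continuing its two branches analytically across $\Gamma$.

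\begin{lem}\label{lem-P}
Let $v\in\cV$ depend smoothly on $x$. Then
\begin{align*}
\p_{P_1v}A&=\cC[v,f],\\
\p_{P_2v}A&=A\,\cC[v,f]-[\cC(vf),A]-\frac{A'}{m}\cdot\frac1{\tpi}\oint_\gamma[v,f]\,dz .
\end{align*}
\end{lem}

\begin{proof}
By \eqref{chain}, $u=-f_x/f'$. The covariant derivative is the derivative at fixed $w$, so $\nabla_xv=v_x+uv'$. By \eqref{Evel}, $Dv=(vf)'/f'$. Both operations act term by term on expansions in powers of $w$. They therefore preserve $\cV$ and $\cN$, and may be applied to any representative $v$. Multiplying by $d\mu=-f'dz/(\tpi)$, we find
\begin{gather*}
\nabla_xv\,d\mu=[v,f]\frac{dz}{\tpi},\qquad Dv\,d\mu=-(vf)'\frac{dz}{\tpi},\\
\Big(u\,Dv-\frac f{f'}\nabla_xv\Big)d\mu=(vf)_x\frac{dz}{\tpi}.
\end{gather*}
The first identity, integrated against $K_p$, is the formula for $P_1$. By \eqref{key} and \eqref{Evel},
\begin{align*}
\p_{P_2v}A(p)={}&\int K_p\Big(A(p)+A'(p)\Big(\frac{z-p}m-\frac f{f'}\Big)\Big)\nabla_xv\,d\mu\\
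&+\int K_p\big(A_x(p)+A'(p)\,u\big)Dv\,d\mu .
\end{align*}
Inserting the three identities and $(z-p)K_p=-1$ gives the formula for $P_2$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
Let $v$ be the vector \eqref{dual} dual to $\Omega$. For $q$ not in the closed ring bounded by $\delta$, Cauchy's formula gives $R\Theta(q)=\frac1{\tpi}\oint_\delta\Theta(p)\,dp/(q-p)$. Insert \eqref{dual}, exchange the order of integration, and use \eqref{pf}. For every $g$ holomorphic near $\gamma$ this gives
\[
\frac1{\tpi}\oint_\gamma vg\,dz=\tr(\Omega\,\cC g),\qquad
\cC(vg)=R(\Omega\,\cC g)-\cC g\cdot R\Omega .
\]
The maps $\Omega\mapsto v$, $\cC$ and $R$ commute with $\p_z$ and $\p_x$, and $\cC f=A$. Applying the two identities to the products $vf$, $v'f_x$ and $v_xf'$, we obtain
\begin{gather*}
\cC(vf)=R(\Omega A)-A\,R\Omega,\qquad
\cC[v,f]=R[\Omega,A]-[R\Omega,A],\\
\frac1{\tpi}\oint_\gamma[v,f]\,dz=\tr[\Omega,A].
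\end{gather*}
Substitute these into Lemma~\ref{lem-P}. Its first formula becomes \eqref{P1}. Since $[A\,R\Omega,A]=A\,[R\Omega,A]$, its second formula becomes \eqref{P2}.
\end{proof}

\begin{rem}
We compared the full operators, including their terms of order zero, so the intersection form never had to be inverted. For completeness we check that it is nondegenerate when $a'\hat a\not\equiv a\hat a'$ and neither $a$ nor $\hat a$ has a multiple zero. By the leading term of \eqref{P2}, a covector $\Omega$ in its kernel satisfies
\[
\frac{R(\Omega A')}{A'}=\frac{R(\Omega A)+\frac1m\tr(\Omega A')}{A}.
\]
The common value $(\theta,\hat\theta)$ is then holomorphic on each side of $\Gamma$, with $\theta=O(z^{-m})$ and $\hat\theta=O((z-\vp)^{n+1})$. The jumps of the two numerators across $\Gamma$ give $a'\theta-\hat a'\hat\theta=a'\om+\hat a'\hat\om$ and $a\theta-\hat a\hat\theta=a\om+\hat a\hat\om$. Hence $\Omega=(\theta,-\hat\theta)$, and this pair vanishes on every tangent vector.
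\end{rem}

\section{Concluding remarks}

The Frobenius structure of $\M$ is contained in the three integrals \eqref{metric}, \eqref{prod} and \eqref{F}. As a by-product, \eqref{VVG} gives closed expressions for the auxiliary functions, which \cite{MWZ} defines through their derivatives. For example,
\[
V_1=\frac1{\tpi}\oint_\Gamma z\Big(\log\frac z\zeta-1\Big)d\zeta .
\]
The function $G$ is the WDVV solution with rational superpotential $\ell$ studied in \cite{Kr,Du,AK}; other formulae for such potentials can be found in \cite{Du,Re}. For $m=n=1$, formula \eqref{VVG} returns the familiar $G=\frac12\hat h_0^2\hat h_1+\frac12\hat h_1^2\log\hat h_1$, up to quadratic terms.

The proofs of symmetry and associativity do not use the number of circles. We therefore expect the method to apply to the manifolds with several movable poles in \cite{MWZ2}, but we have not treated that case here.

\end{document}
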